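\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\T}{\partial\D}
\newcommand{\BH}{{\mathcal B}(H)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ep}{\varepsilon}
\newcommand\ps[2]{\left\langle #1,#2\right\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The optimal rate for alternating projections]{The optimal rate of convergence in the method of cyclic alternating projections}
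\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal rate of convergence of the method of cyclic alternating projections is determined for every number $N$ of subspaces and every value $c$ of their Friedrichs number. The largest possible error after $n$ sweeps lies between $\rho^{Nn-1}$ and $\min\{2,1+CN/n\}\rho^{Nn-1}$, where $\rho=\rho(N,c)$ is explicit and $C$ is an absolute constant. For $c<1$ it equals $\rho^{Nn-1}$ exactly when $c\le 1/(N-1)^2$; otherwise the correction of order $1/n$ is really present. The proof uses a new estimate for the powers of an operator whose numerical range lies in a polygon.
\end{abstract}
\maketitle

\section{Introduction}
In what follows $M_1,\dots,M_N$, $N\ge2$, are closed subspaces of a complex Hilbert space $H$, and $M$ is their intersection. The orthogonal projections onto $M_j$ and $M$ are $P_j$ and $P_M$, and $T=P_N\cdots P_1$. Indices of subspaces and projections are read modulo $N$, and $\omega=e^{2\pi i/N}$. We write $W(S)$ for the numerical range of an operator $S$ and $w(S)$ for its numerical radius.

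\subsection{The method of cyclic alternating projections}
By theorems of von Neumann \cite{vN} ($N=2$) and Halperin \cite{Hal}, the iterates $T^n$ converge strongly to $P_M$. One application of $T$ will be called a \emph{sweep}. For two subspaces the error is known exactly: Aronszajn \cite{Aro} and Kayalar and Weinert \cite{KW} showed that
\begin{equation}\label{eq:KW}
\|(P_2P_1)^n-P_M\|=c(M_1,M_2)^{2n-1}\qquad(n\ge1),
\end{equation}
where $c(M_1,M_2)$ is the cosine of the Friedrichs angle. Badea, Grivaux and M\"uller \cite{BGM} extended this parameter to $N$ subspaces.

\begin{definition}[\cite{BGM}]
The \emph{Friedrichs number} of $(M_1,\dots,M_N)$ is
$$c(M_1,\dots,M_N)=\sup\Big\{\frac1{N-1}\sum_{j\ne k}\ps{u_j}{u_k}: u_j\in M_j\cap M^\perp,\ \sum_{j=1}^N\|u_j\|^2=1\Big\}.$$
It is taken to be $0$ if all the $M_j$ are equal to $M$.
\end{definition}

\subsection{Known rates of convergence}
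Let $c=c(M_1,\dots,M_N)$. If $c=0$, then $T=P_M$. It is proved in \cite[Theorem 4.4]{BGM} that the convergence is arbitrarily slow if $c=1$, and that for $c<1$
\begin{equation}\label{eq:BGM}
\|T^n-P_M\|\le\Big(1-\Big(\frac{1-c}{4N}\Big)^2\Big)^{n/2}.
\end{equation}
Badea and Seifert \cite{BS} improved this to
\begin{equation}\label{eq:BS}
\|T^n-P_M\|\le\Big(1-\frac{3(N-1)}{N^3}(1-c)\Big)^{n/2}.
\end{equation}
The best possible right-hand side in such an inequality is
$$E_n(N,c)=\sup\{\|T^n-P_M\| : c(M_1,\dots,M_N)\le c\},$$
the supremum being over all Hilbert spaces and all systems of $N$ subspaces. The closest earlier work is that of Feshchenko \cite{Fe}, who reduced the computation of $E_1(N,c)$ to an extremal problem for Gramian matrices. He found $E_1(3,c)$, proved that $E_1(N,c)=((N-1)c)^{N-1}$ for $c\le1/(N-1)^2$, and showed that
\begin{equation}\label{eq:Fe}
E_1(N,c)=1-2(N-1)\sin^2\Big(\frac{\pi}{2N}\Big)(1-c)+O((1-c)^2)\qquad(c\to1).
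\end{equation}
These results control $T^n$ through the inequality $E_n\le E_1^n$, which loses about half of the exponent already in \eqref{eq:KW}. Related estimates for one sweep can be found in \cite{GM} for Gibbs samplers, and in \cite{OZ,YD} for the Kaczmarz method, where further data about the subspaces are used.

\subsection{What is proved in this paper}
We obtain the counterpart of \eqref{eq:KW} for all $N$ and all $c\in(0,1)$. Put
\begin{equation}\label{eq:kappa}
\kappa=\frac{1+(N-1)c}{N},\qquad q=\lfloor1/\kappa\rfloor,
\end{equation}
and
\begin{equation}\label{eq:rho}
z_0=\kappa(1+\omega+\dots+\omega^{q-1})+(1-q\kappa)\omega^q,\qquad \rho=\rho(N,c)=|z_0|.
\end{equation}
For $N=2$ we have $\rho=c$. The main result, Theorem \ref{thm:main}, states that
$$\rho^{Nn-1}\le E_n(N,c)\le\min\Big\{2,\,1+\frac{CN}{n}\Big\}\rho^{Nn-1}\qquad(n\ge1)$$
with an absolute constant $C$. Thus the optimal rate per sweep is $\rho^N$, and $E_n(N,c)/\rho^{Nn-1}\to1$ as $n\to\infty$, uniformly in $c$. We also prove that $E_n(N,c)\le\rho^{N(n-1000)}$. This determines the number of sweeps needed in the worst case for any prescribed accuracy, up to an additive constant independent of $N$, of $c$ and of the accuracy.

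In view of \eqref{eq:KW} one may hope for the equality $E_n(N,c)=\rho^{Nn-1}$. We show that it holds if and only if $c\le1/(N-1)^2$. For larger $c$ we do not have a closed formula for $E_n(N,c)$, but its relative distance from $\rho^{Nn-1}$ has exact order $1/n$ (Theorem \ref{thm:sharp}). The factor $N$ in $CN/n$ cannot be replaced by $o(N)$ either. No effort has been made to optimize the absolute constants.

\subsection{Numerical ranges and polygons}
The numerical range of $T$ has been studied in \cite{DD,BS,JKNSW}, among other places. We use instead the compression $R$ of the cyclic shift of $H^N$ to $M_1\times\dots\times M_N$. The product space goes back to Pierra \cite{Pi}, and its cyclic shift is a familiar tool for cyclic projections onto convex sets \cite{BBL}. The point here is that $W(R)$ lies in a polygon with at most $2N$ vertices, all of modulus $\rho$.

It is a classical consequence of Berger's power inequality that $w(S)\le1$ implies $\|S^m\|\le2$ (see \cite{BeSt,Pe}). In Section 2 we prove that $\|S^m\|\le1+O(V^2/m)$ if $W(S)$ lies in a polygon with $V$ vertices inscribed in the unit circle $\T$. The proof depends on the following theorem of Ando.

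\begin{theorem}[\cite{An}]\label{thm:ando}
If $S\in\BH$ and $w(S)\le1$, then there are a self-adjoint contraction $A$ and a contraction $B$ such that $S=(I-A)^{1/2}B(I+A)^{1/2}$.
\end{theorem}

Section 3 is devoted to the operator $R$ and its polygon. In Section 4 we prove the main result and its sharpness, and compare it with the estimates above.

\section{General power estimates}
Integrals over $\T$ are taken with respect to normalized Lebesgue measure. If $(y_k)_{k\in\Z}$ is a finitely supported sequence in $H$ and $Y(\zeta)=\sum_ky_k\zeta^k$, then for every $S\in\BH$
\begin{equation}\label{eq:parseval}
\sum_k\|y_k\|^2-\re\sum_k\ps{Sy_{k-1}}{y_k}=\int_{\T}\re\ps{(I-\zeta S)Y(\zeta)}{Y(\zeta)}.
\end{equation}

\subsection{From short orbits to long ones}
The case $L=0$ of the next lemma is the classical bound $\|S^m\|\le2$. The averaging argument is in the spirit of \cite{Pe,Cr}.

\begin{lemma}\label{lem:short}
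Let $w(S)\le1$, let $L\ge0$ be an integer, and suppose that $\|S^k\|\le K$ for $0\le k\le L$. Then
$$\|S^m\|\le K^2\,\frac{L+2}{L+1}\qquad(m\ge0).$$
In particular, $\|S^m\|\le2$ for every $m$.
\end{lemma}

\begin{proof}
If $m\le2L$, then $\|S^m\|\le K^2$. Let $m\ge2L+1$ and $x\in H$. Put
$$t_k=\min\Big\{1,\frac{k+1}{L+1},\frac{m-k+1}{L+2}\Big\},\qquad y_k=t_kS^kx\qquad(0\le k\le m),$$
and $t_k=0$, $y_k=0$ for other $k$. The right-hand side of \eqref{eq:parseval} is nonnegative, so $\sum_{k=0}^mt_k(t_k-t_{k-1})\|S^kx\|^2\ge0$. This means that
$$\sum_{j=0}^L\frac{j+1}{(L+2)^2}\|S^{m-j}x\|^2\le\sum_{k=0}^L\frac{k+1}{(L+1)^2}\|S^kx\|^2 .$$
Since $\|S^{m-j}x\|\ge\|S^mx\|/K$ and $\|S^kx\|\le K\|x\|$, the result follows.
\end{proof}

\subsection{Numerical ranges contained in a polygon}

\begin{theorem}\label{thm:polygon}
Let $Z\subset\T$ be a set of $V$ points, and let $S\in\BH$ satisfy $W(S)\subset\conv Z$. Then, with $C_0=3\cdot10^6$,
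$$\|S^m\|\le1+\frac{C_0V^2}{m}\qquad(m\ge1).$$
\end{theorem}

No separation of the points of $Z$ is assumed. This is what makes the main result uniform in $c$.

\begin{proof}
Write $S=(I-A)^{1/2}B(I+A)^{1/2}$ as in Theorem \ref{thm:ando}, and put $e(u)=\ps{(I+A)u}{u}$. The main part of the proof is to show that
\begin{equation}\label{eq:half}
\|S^mx\|^2\le\Big(1+\frac{10^6V^2}{m}\Big)e(x)\qquad(x\in H,\ m\ge2).
\end{equation}

\smallskip
\noindent\emph{Step 1: the form $e$ decreases along orbits.}
By the factorization of $S$, the quadratic form
$$F(u,v)=\ps{(I+A)u}{u}+\ps{(I-A)v}{v}-2\re\ps{Su}{v}$$
is nonnegative on $H\oplus H$. Expanding, we find
$$F(u,Su+v)=e(u)-e(Su)-2\re\ps{ASu}{v}+\ps{(I-A)v}{v}.$$
The choices $v=0$ and $v=ASu/2$ give
\begin{equation}\label{eq:dissip}
F(u,Su)=e(u)-e(Su)\ge\tfrac12\|ASu\|^2 .
\end{equation}
The factorization also gives $\|Su\|^2\le2e(u)$. Fix $m\ge2$ and $x$ with $e(x)\le1$, and set
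$$x_k=S^kx,\qquad\Delta=e(x_0)-e(x_m),\qquad\delta=\Delta+16/m .$$
Then
\begin{equation}\label{eq:Ax}
\|x_k\|^2\le2\quad(k\ge1),\qquad\sum_{k=1}^m\|Ax_k\|^2\le2\Delta\le2\delta .
\end{equation}

\smallskip
\noindent\emph{Step 2: the frequencies of the orbit are close to the vertices.}
Let $\chi_k=\frac2m\min\{k,m-k\}$ and $y_k=\chi_kx_k$ for $0\le k\le m$, and let $y_k=0$ otherwise. Note that $\tau:=\sum_k\chi_k=\frac2m\lfloor m^2/4\rfloor\ge m/3$. For $1\le k\le m$ we have
$$(y_{k-1},y_k)=\chi_{k-1}(x_{k-1},x_k)+(\chi_k-\chi_{k-1})(0,x_k)$$
and $F(0,x_k)\le4$. As $F^{1/2}$ is a seminorm,
$$F(y_{k-1},y_k)\le2F(x_{k-1},x_k)+32/m^2 .$$
By \eqref{eq:dissip}, it follows that $\sum_kF(y_{k-1},y_k)\le2\delta$. This sum is twice the left-hand side of \eqref{eq:parseval}. For $\zeta\in\T$ let $d(\zeta)=\min_{z\in Z}|1-\zeta z|$. Since $2\re(1-\zeta z)=|1-\zeta z|^2$ for $z\in Z$, the hypothesis on $W(S)$ gives $2\re\ps{(I-\zeta S)u}{u}\ge d(\zeta)^2\|u\|^2$ for all $u$. Hence
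\begin{equation}\label{eq:freq}
\int_{\T}d^2\|Y\|^2\le2\delta .
\end{equation}

\smallskip
\noindent\emph{Step 3: a splitting of $x_m$.}
We use an outer function as a cut-off, as is customary in the interpolation theory of Hardy spaces (see \cite{Ki}). Let $t>0$, and let $g=\sum_{j\ge0}g_j\zeta^j$ be the outer function with $|g|=\min\{1,d/t\}$ on $\T$ and $g_0>0$. Since $|1-e^{i\theta}|\ge2|\theta|/\pi$ for $|\theta|\le\pi$,
$$-\log g_0=\int_{\T}\log^+\frac td\le\frac V{2\pi}\int_{-\infty}^{\infty}\log^+\frac{\pi t}{2|\theta|}\,d\theta=\frac{Vt}2 .$$
Therefore
\begin{equation}\label{eq:outer}
\|1-g\|_2^2\le2(1-g_0)\le Vt .
\end{equation}
Let $h_k=\sum_{l=1}^kg_{k-l}y_l$ be the $k$th Taylor coefficient of $gY$, and put
$$r=\frac1\tau\sum_{k=1}^mS^{m-k}h_k .$$
The powers of $S$ have norm at most $2$, so the Cauchy--Schwarz inequality and \eqref{eq:freq} give
\begin{equation}\label{eq:r}
\|r\|\le\frac{2\sqrt m}{\tau}\|gY\|_2\le\frac{6\sqrt{2\delta}}{t\sqrt m}.
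\end{equation}
On the other hand, $S^{m-k}y_l=\chi_lx_{m-(k-l)}$. Consequently
$$r=\sum_{j=0}^{m-1}g_j\gamma_jx_{m-j},\qquad\text{where }\gamma_j=\frac1\tau\sum_{l=1}^{m-j}\chi_l\in[0,1],\quad\gamma_0=1 .$$
Thus $x_m-r=(1-g_0)x_m-\sum_{j=1}^{m-1}g_j\gamma_jx_{m-j}$, and by \eqref{eq:Ax} and \eqref{eq:outer}
\begin{equation}\label{eq:xr}
\|A(x_m-r)\|\le\sqrt{Vt}\,\sqrt{2\delta}.
\end{equation}

\smallskip
\noindent\emph{Step 4: proof of \eqref{eq:half}.}
For $s>0$ let $\Theta_s$ be the spectral projection of $|A|$ corresponding to $(s,\infty)$. By \eqref{eq:r} and \eqref{eq:xr}, for every $t>0$,
$$\|\Theta_sx_m\|\le\frac1s\|A(x_m-r)\|+\|r\|\le\sqrt{2\delta}\Big(\frac{\sqrt{Vt}}{s}+\frac6{t\sqrt m}\Big).$$
The two terms are equal when $t=(36s^2/(Vm))^{1/3}$, and this choice yields
$$\|\Theta_sx_m\|^2\le8\delta\,(36V^2/m)^{1/3}s^{-4/3}.$$
Let $s_0=24^3\cdot36V^2/m$. Using the last estimate for $s\ge s_0$, and $\|x_m\|^2\le2$ for $s<s_0$, we get
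$$\ps{|A|x_m}{x_m}=\int_0^\infty\|\Theta_sx_m\|^2\,ds\le2s_0+\delta .$$
Hence
$$\|x_m\|^2=e(x_m)-\ps{Ax_m}{x_m}\le e(x_m)+\Delta+\frac{16}m+2s_0\le1+\frac{10^6V^2}{m},$$
because $e(x_m)+\Delta=e(x)\le1$. By homogeneity, \eqref{eq:half} holds.

\smallskip
\noindent\emph{Step 5: conclusion.}
Since $e((I-A)^{1/2}u)=\ps{(I-A^2)u}{u}\le\|u\|^2$, inequality \eqref{eq:half} implies
$$\|S^k(I-A)^{1/2}\|^2\le1+10^6V^2/k\qquad(k\ge2).$$
The same argument applies to $S^*$, with $-A$, $B^*$ and $\{\bar z:z\in Z\}$ in place of $A$, $B$ and $Z$. So the same bound holds for $\|(I+A)^{1/2}S^k\|^2$. If $m\ge5$, write $m=k+l+1$ with $k,l\ge\max\{2,m/3\}$. Then
$$\|S^m\|=\|S^k(I-A)^{1/2}B(I+A)^{1/2}S^l\|\le1+3\cdot10^6V^2/m .$$
For $m\le4$ the theorem follows from $\|S^m\|\le2$.
\end{proof}

\section{A polygon associated to $N$ subspaces}
From now on $0<c<1$, and $\kappa$, $q$, $z_0$, $\rho$ are given by \eqref{eq:kappa} and \eqref{eq:rho}. Thus $1/N<\kappa<1$ and $1\le q\le N-1$.

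\subsection{Definitions}

\begin{definition}
The system $(M_1,\dots,M_N)$ is called \emph{admissible} if
\begin{equation}\label{eq:adm}
\|u_1+\dots+u_N\|^2\le N\kappa\,(\|u_1\|^2+\dots+\|u_N\|^2)\qquad(u_j\in M_j).
\end{equation}
\end{definition}

Passing to the adjoint of the map $(u_j)\mapsto\sum u_j$, we see that \eqref{eq:adm} is equivalent to $P_1+\dots+P_N\le N\kappa I$. In particular it forces $M=\{0\}$. Expanding the square shows that $c(M_1,\dots,M_N)\le c$ if and only if the subspaces $M_j\cap M^\perp$ form an admissible system; compare \cite[Propositions 3.6 and 3.7]{BGM}, where the best $\kappa$ is called the configuration constant. Each $P_j$ is reduced by $M$ and is the identity on $M$, so that $T^n-P_M=0\oplus(T|_{M^\perp})^n$. Therefore
\begin{equation}\label{eq:reduction}
E_n(N,c)=\sup\{\|T^n\|:(M_1,\dots,M_N)\text{ is admissible}\}.
\end{equation}

\begin{definition}
We denote by $\Pi$ the compact convex set
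$$\Pi=\Big\{\sum_{k=0}^{N-1}p_k\omega^k:\ 0\le p_k\le\kappa,\ \sum_{k=0}^{N-1}p_k=1\Big\}.$$
\end{definition}

\begin{lemma}\label{lem:Pi}
The set $\Pi$ is the convex hull of the points $\omega^jz_0$ and $\omega^j\bar z_0$, $0\le j<N$. In particular $\rho=\max_{z\in\Pi}|z|$ is a nondecreasing function of $\kappa$, and $0<\rho<1$. Moreover:
\begin{itemize}
\item[(a)] if $\kappa\ge1/2$, then $\rho^2=1-4\kappa(1-\kappa)\sin^2(\pi/N)$;
\item[(b)] if $\kappa=1/q$, then $\rho=\sin(q\pi/N)/(q\sin(\pi/N))$;
\item[(c)] if $c\le1/(N-1)^2$, that is if $\kappa\le1/(N-1)$, then $\rho=N\kappa-1=(N-1)c$.
\end{itemize}
\end{lemma}

\begin{proof}
The listed points belong to $\Pi$. Let $\zeta\in\T$. The sum $\sum_kp_k\re(\bar\zeta\omega^k)$ is maximized by giving the weight $\kappa$ to the $q$ roots of unity nearest to $\zeta$, and the remaining weight $1-q\kappa$ to the next nearest. The first $q$ roots are consecutive and the last one is adjacent to them, on one side or the other. Hence the maximum of $\re(\bar\zeta z)$ on $\Pi$ is attained at one of the listed points. This proves the first assertion.

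The set $\Pi$ increases with $\kappa$. It is different from $\{0\}$ because $\kappa>1/N$, and it does not meet $\T$ because $\kappa<1$. In case (a) we have $z_0=\kappa+(1-\kappa)\omega$, in case (b) $z_0$ is a geometric sum, and in case (c) we have $q=N-1$ and $z_0=(1-N\kappa)\omega^{N-1}$.
\end{proof}

\subsection{The compressed cyclic shift}
Let $\bC=M_1\times\dots\times M_N\subset H^N$, and define a contraction $R$ on $\bC$ by
$$R(u_1,\dots,u_N)=(P_1u_N,P_2u_1,\dots,P_Nu_{N-1}).$$
The operator $R^m$ maps the $j$th factor of $\bC$ into the $(j+m)$th. Hence
\begin{equation}\label{eq:RT}
\|R^m\|=\max_j\|P_{j+m}\cdots P_{j+1}P_j\|,\qquad\text{and so}\qquad\|T^n\|\le\|R^{Nn-1}\| .
\end{equation}

\begin{proposition}\label{prop:range}
If $(M_1,\dots,M_N)$ is admissible, then $W(R)\subset\Pi$.
\end{proposition}

\begin{proof}
Let $\mathbf u=(u_1,\dots,u_N)$ be a unit vector of $\bC$, and put
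$$\hat u_k=\frac1{\sqrt N}\sum_{j=1}^N\omega^{jk}u_j,\qquad p_k=\|\hat u_k\|^2\qquad(0\le k<N).$$
As $\omega^{jk}u_j\in M_j$, inequality \eqref{eq:adm} gives $p_k\le\kappa$. By Parseval's identity, $\sum_kp_k=1$ and (with $u_0=u_N$)
$$\ps{R\mathbf u}{\mathbf u}=\sum_{j=1}^N\ps{u_{j-1}}{u_j}=\sum_{k=0}^{N-1}\omega^kp_k .$$
This number belongs to $\Pi$.
\end{proof}

\begin{example}\label{ex:lines}
Let $z=\sum_kp_k\omega^k$, with $(p_k)$ as in the definition of $\Pi$. Consider the unit vectors $v_j=(\sqrt{p_k}\,\omega^{-jk})_{0\le k<N}$ of $\C^N$ and the lines $M_j=\C v_j$. Then $P_1+\dots+P_N$ is the diagonal matrix with entries $Np_k$, so the system is admissible. We have $\ps{v_{j-1}}{v_j}=z$, that is $P_jv_{j-1}=zv_j$, for every $j$. Therefore
$$Tv_N=z^Nv_N,\qquad\|T^n\|=|z|^{Nn-1}\quad(n\ge1).$$
For the weights $(\kappa,\dots,\kappa,1-q\kappa,0,\dots,0)$ we get $z=z_0$, and the Friedrichs number is exactly $c$.
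\end{example}

\begin{corollary}\label{cor:spectrum}
The union of the spectra of $T-P_M$, over all systems with $c(M_1,\dots,M_N)\le c$, is $\{z^N:z\in\Pi\}$. The largest possible spectral radius is $\rho^N$.
\end{corollary}

\begin{proof}
As $0\in\Pi$, it is enough to consider admissible systems and nonzero points of the spectrum. Since $T=P_NT$, such a point is in the spectrum of $T|_{M_N}$, which is a direct summand of $R^N$. The spectrum of $R$ lies in $\Pi$ by Proposition \ref{prop:range}. This gives one inclusion, and Example \ref{ex:lines} gives the other.
\end{proof}

In the limiting case $\kappa=1$ the set $\Pi$ is the regular $N$-gon. For lines, the corresponding statement is the known description of the set of Bargmann invariants \cite{PGNG,Xu}, in which circulant Gramian matrices as in Example \ref{ex:lines} are also extremal.

\subsection{An estimate sweep by sweep}
When $c$ is close to $1$, a constant factor in the error corresponds to many sweeps. The next estimate deals with this case. Its rate is slightly worse than $\rho$, but it wastes only a bounded number of sweeps. Put
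$$\ep=1-\kappa,\qquad\Gamma=\frac1{4\ep\sin^2(\pi/N)}\ge\frac{N^2}{4\pi^2\ep}.$$

\begin{proposition}\label{prop:sweep}
If $(M_1,\dots,M_N)$ is admissible, then
$$\|R^m\|\le\exp\Big(-\frac{m-24N}{2(\Gamma+11N^2)}\Big)\qquad(m\ge24N).$$
\end{proposition}

\begin{proof}
Let $Q_j=I-P_j$ and $Q=\frac1N\sum_jQ_j$, so that $Q\ge\ep I$. The operators $B_j=I-Q_jQ^{-1}$ satisfy
$$B_j^*v=v\quad(v\in M_j),\qquad\sum_{j=1}^NB_j=0,\qquad\sum_{j=1}^NB_j^*B_j=N(Q^{-1}-I)\le\frac N\ep I .$$
Let $\alpha_j=(2j-N-1)/(2N)$ for $1\le j\le N$; then $|\alpha_j|\le1/2$ and $\sum_j\alpha_j=0$. Define
$$D_0=\sum_{j=1}^N\alpha_jB_j,\qquad D_k=D_0+B_1+\dots+B_k\quad(1\le k\le N).$$
We have $D_N=D_0$ and $\sum_{k=0}^{N-1}D_k=0$. Every $N$-periodic sequence $(a_k)$ in $H$ with mean zero satisfies the discrete Wirtinger inequality $4\sin^2(\pi/N)\sum\|a_k\|^2\le\sum\|a_k-a_{k-1}\|^2$ (sums over a period), as the discrete Fourier transform shows. Hence
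\begin{equation}\label{eq:wirt}
\sum_{k=0}^{N-1}\|D_ku\|^2\le N\Gamma\|u\|^2\qquad(u\in H).
\end{equation}
Put $\varphi(v)=2\re\ps{v}{D_0v}$.

Consider first unit vectors $v_j\in M_j$, $0\le j\le N$, and let $\eta=\sum_{j=1}^N\|v_j-v_{j-1}\|^2$. Then $\|v_i-v_j\|^2\le N\eta$ for all $i,j$. For $v\in\{v_0,v_N\}$ we can write
$$D_0^*v=-\sum_{j=1}^NQ^{-1}Q_j\,\alpha_j(v-v_j).$$
The row operator $(Q^{-1}Q_1,\dots,Q^{-1}Q_N)$ has squared norm $N\|Q^{-1}\|\le N/\ep$. Thus
\begin{equation}\label{eq:bdry}
\|D_0^*v\|^2\le\frac{N^3\eta}{4\ep}\le\pi^2N\Gamma\eta,\qquad|\varphi(v)|\le\Gamma\eta+\pi^2N\qquad(v\in\{v_0,v_N\}).
\end{equation}
Let $h=v_N-v_0$. Summing by parts and using $\sum_{k=0}^{N-1}D_k=0$, we obtain
$$\sum_{j=1}^N\ps{v_j}{v_0}=\sum_{j=1}^N\ps{v_j}{B_jv_0}=\ps{h}{D_0v_0}-\sum_{j=1}^N\ps{v_j-v_{j-1}-\frac hN}{D_{j-1}v_0}.$$
We take twice the real part of this identity. The left-hand side becomes $2N-\sum_j\|v_j-v_0\|^2\ge2N-N^2\eta$. By \eqref{eq:wirt}, the last sum contributes at most
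$$2\sqrt{N\Gamma}\,\big(\eta-\|h\|^2/N\big)^{1/2}\le N+\Gamma\eta-\Gamma\|h\|^2/N .$$
Finally, by \eqref{eq:bdry},
\begin{align*}
2\re\ps{h}{D_0v_0}&=\varphi(v_N)-\varphi(v_0)-2\re\ps{D_0^*v_N}{h}\\
&\le\varphi(v_N)-\varphi(v_0)+\Gamma\|h\|^2/N+\pi^2N^2\eta .
\end{align*}
Since $1+\pi^2\le11$, these three estimates give
\begin{equation}\label{eq:onesweep}
N\le(\Gamma+11N^2)\eta+\varphi(v_N)-\varphi(v_0).
\end{equation}

Now let $x_j\in M_j$ and $x_k=P_kx_{k-1}$ for $j<k\le j+m$. We may assume that $x_{j+m}\neq0$, and we put $v_k=x_k/\|x_k\|$. Then
$$\frac{\|x_k\|}{\|x_{k-1}\|}=\ps{v_{k-1}}{v_k}=1-\tfrac12\|v_k-v_{k-1}\|^2\le\exp\big(-\tfrac12\|v_k-v_{k-1}\|^2\big).$$
The interval $[j,j+m]$ contains $p\ge m/N-2$ consecutive intervals of the form $[iN,(i+1)N]$. Let $\eta_1,\dots,\eta_p$ be the corresponding values of $\eta$. We add the inequalities \eqref{eq:onesweep} for all these intervals except the first and the last. Two values of $\varphi$ remain, and we bound them by applying \eqref{eq:bdry} to the first and the last interval. The result is
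$$(p-2)N\le(\Gamma+11N^2)(\eta_1+\dots+\eta_p)+2\pi^2N .$$
Therefore $\sum_k\|v_k-v_{k-1}\|^2\ge(m-24N)/(\Gamma+11N^2)$, and the proposition follows from \eqref{eq:RT}.
\end{proof}

\section{The optimal rate for products of projections}

\subsection{The main result}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $N\ge2$ and $0<c<1$, and let $\rho=\rho(N,c)$ be given by \eqref{eq:rho}.

(i) \quad If $c(M_1,\dots,M_N)\le c$, then
$$\|T^n-P_M\|\le\min\Big\{2,\,1+\frac{CN}n\Big\}\rho^{Nn-1}\qquad(n\ge1).$$

(ii) \quad Under the same hypothesis, $\|T^n-P_M\|\le\rho^{N(n-1000)}$ for $n\ge1$.

(iii) \quad There are $N$ lines in $\C^N$ with Friedrichs number $c$ for which $\|T^n-P_M\|=\rho^{Nn-1}$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Part (iii) is contained in Example \ref{ex:lines}. For the other parts we may assume, by \eqref{eq:reduction}, that the system is admissible. Let $S=R/\rho$. By \eqref{eq:RT},
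$$\|T^n\|\le\|S^{Nn-1}\|\,\rho^{Nn-1}.$$

(i) \quad By Lemma \ref{lem:Pi} and Proposition \ref{prop:range}, $W(S)$ lies in the convex hull of at most $2N$ points of $\T$. Lemma \ref{lem:short} gives $\|S^{Nn-1}\|\le2$. Since $Nn-1\ge Nn/2$, Theorem \ref{thm:polygon} gives $\|S^{Nn-1}\|\le1+8C_0N/n$.

(ii) \quad Let $b=-\log\rho$, so that $b\ge(1-\rho^2)/2$. If $\kappa\ge1/2$, then Lemma \ref{lem:Pi}(a) and $\sin(\pi/N)\ge2/N$ give $b\ge4\ep/N^2$. If $\kappa<1/2$, then $\rho\le\cos(\pi/N)$ by monotonicity, and $b\ge2/N^2$. In both cases $b\ge2\ep/N^2$. With $L=\lceil N/\ep\rceil$ we therefore have
$$\frac{L+2}{L+1}\le e^{\ep/N}\le e^{Nb/2}.$$

We claim that $\|S^k\|\le e^{498Nb}$ for $0\le k\le L$. This is clear for $k\le24N$, because $\|S\|\le e^b$. Suppose that $24N<k\le L$. Then $\ep<1/24$, so $\Gamma>6$, and by Lemma \ref{lem:Pi}(a)
$$2b=-\log(1-\kappa/\Gamma)\le\frac1{\Gamma-1}.$$
Hence $b':=1/(2(\Gamma+11N^2))$ satisfies
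$$\frac{b'}b\ge\frac{\Gamma-1}{\Gamma+11N^2}\ge1-\frac{12N^2}\Gamma\ge1-48\pi^2\ep\ge1-474\ep .$$
As $k-24N\le N/\ep$, Proposition \ref{prop:sweep} yields
$$\|S^k\|\le e^{kb-(k-24N)b'}\le e^{24Nb+474\ep(k-24N)b}\le e^{498Nb},$$
which proves the claim. By Lemma \ref{lem:short}, $\|S^m\|\le e^{997Nb}=\rho^{-997N}$ for every $m$, and (ii) follows.
\end{proof}

By (ii) and (iii), for $0<\theta<1$ the least $n$ such that $E_n(N,c)\le\theta$ lies between $\nu$ and $\nu+1001$, where $\nu=\log\theta/(N\log\rho)$.

\subsection{Sharpness of the correction term}
We now decide when the exact analogue of \eqref{eq:KW} holds. For $n=1$, part (i) below is due to Feshchenko \cite{Fe}.

\begin{theorem}\label{thm:sharp}
Let $N\ge2$ and $0<c<1$.

(i) \quad If $c\le1/(N-1)^2$, then $E_n(N,c)=\rho^{Nn-1}$ for every $n\ge1$.

(ii) \quad If $c>1/(N-1)^2$, then there is $a=a(N,c)>0$ such that
$$E_n(N,c)\ge\Big(1+\frac an\Big)\rho^{Nn-1}\qquad(n\ge1).$$
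\end{theorem}

\begin{proof}
(i) \quad Applying \eqref{eq:adm} to two unit vectors, the other vectors being zero, we get $\|P_iP_j\|\le N\kappa-1$ for $i\ne j$. By Lemma \ref{lem:Pi}(c), $N\kappa-1=\rho$. Hence $\|T^n\|\le\rho^{Nn-1}$ for every admissible system, and Example \ref{ex:lines} gives equality.

(ii) \quad Here $N\ge3$ and $1/(N-1)<\kappa<1$. We perturb the extremal lines of Example \ref{ex:lines}. Their Gramian matrix $G=[\ps{v_j}{v_l}]$ is circulant, has ones on the diagonal, and satisfies $G_{j,j+1}=z_0\ne0$. Its eigenvalues are the numbers $Np_k$. The eigenvalue $N\kappa$ has multiplicity $q\le N-2$, at least two of the $p_k$ are nonzero, and at most one of them is different from $0$ and $\kappa$. So \emph{every eigenvalue of $G$ has multiplicity at most $N-2$}.

For a Hermitian matrix $X$ let $G(X)=e^{iX}Ge^{-iX}$. If $Y$ is Hermitian, the differential at $0$ of $X\mapsto\tr(YG(X))$ is $X\mapsto i\tr(X(GY-YG))$. It vanishes if and only if $Y$ commutes with $G$. A diagonal matrix commuting with $G$ is scalar, since $G_{j,j+1}\ne0$. It follows that the map sending $X$ to the diagonal of $G(X)$ is a submersion at $0$ into the affine hyperplane of real vectors with sum $N$. Thus
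$$\mathcal X=\{X=X^*: G(X)_{jj}=1\text{ for all }j\}$$
is a smooth manifold near $0$.

We claim that $0$ is not a critical point of $X\mapsto|G(X)_{12}|^2$ on $\mathcal X$. At $0$ this function has the same differential as $X\mapsto\tr(Y_0G(X))$, where $Y_0$ agrees with $G$ in the positions $(1,2)$ and $(2,1)$ and is zero elsewhere. If $0$ were critical, the Lagrange multiplier rule would give real numbers $d_1,\dots,d_N$ such that $Y=Y_0+\operatorname{diag}(d_1,\dots,d_N)$ commutes with $G$. Comparing the $(j,j+1)$ entries of $YG$ and $GY$ for $3\le j<N$, we find $d_3=\dots=d_N$. The range of $Y-d_3I$ is then a nonzero $G$-invariant subspace of the span of the first two basis vectors $e_1,e_2$. It contains an eigenvector $\xi e_1+\xi'e_2$ of $G$. Since $G$ is circulant, the $N-1$ linearly independent vectors $\xi e_j+\xi'e_{j+1}$, $1\le j<N$, are eigenvectors for the same eigenvalue. This contradiction proves the claim.

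Consequently there are a smooth curve $X(t)$, $|t|\le t_0$, in $\mathcal X$ with $X(0)=0$, and a number $\beta>0$, such that $G_t=G(X(t))$ satisfies
$$|(G_t)_{12}|\le\rho e^{-\beta t}\qquad(0\le t\le t_0).$$
The matrix $G_t$ is the Gramian matrix of unit vectors $v_1(t),\dots,v_N(t)$, and $\|G_t\|=N\kappa$. So the lines spanned by these vectors form an admissible system. Take them in the order $v_2(t),\dots,v_N(t),v_1(t)$, and let $T_t$ be the corresponding product of projections. For small $t$,
$$\|T_t^n\|=\frac{\Lambda(t)^n}{|(G_t)_{12}|},\qquad\text{where }\Lambda(t)=\prod_{j=1}^N|(G_t)_{j,j+1}|$$
(indices modulo $N$). Thus $\Lambda(t)$ is the spectral radius of $T_t$. By Corollary \ref{cor:spectrum}, the function $\Lambda$, which is smooth near $0$, has its maximum $\rho^N$ at $t=0$. After decreasing $t_0$, we therefore have $\Lambda(t)\ge\rho^Ne^{-\alpha t^2}$ for $|t|\le t_0$, with some $\alpha>0$. Let $t_1=\min\{t_0,\beta/(2\alpha)\}$ and $t=t_1/n$. Then
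$$\|T_t^n\|\ge\rho^{Nn-1}\exp\Big(\frac{\beta t_1-\alpha t_1^2}n\Big)\ge\Big(1+\frac{\beta t_1}{2n}\Big)\rho^{Nn-1},$$
which proves (ii).
\end{proof}

The next example shows that in Theorem \ref{thm:main}(i) the numerator $CN$ cannot be replaced by a quantity which is $o(N)$.

\begin{example}
Let $N\ge200$ be even and $c=1/(N-1)$. Then $\kappa=2/N$ and $\rho=2/(N\sin(\pi/N))$. For $k\ge1$ let $f_k(\theta)=\frac2{\sqrt\pi}\sin k\theta$. These are unit vectors of $L^2(0,\pi/2)$, and
$$\ps{f_k}{f_{k+1}}=\frac2\pi\Big(1-\frac{(-1)^k}{2k+1}\Big).$$
Let $s\in\ell^2(\Z)$ be given by $s(l)=\sqrt{2/N}\sin(\pi l/N)$ for $1\le l<N$ and $s(l)=0$ otherwise, and let $s_k$ be its translate by $k$. Then $\|s_k\|=1$, $\ps{s_k}{s_{k+1}}=\cos(\pi/N)$, and $\ps{s_k}{s_l}=0$ for $|k-l|\ge N-1$.

Put $v_k=f_k\otimes s_k$, and let $M_j$ be the closed span of the orthonormal family $\{v_k:k\equiv j \bmod N\}$. Extending the integral from $(0,\pi/2)$ to $(0,\pi)$, where the sines are orthogonal, we get $\|\sum a_kv_k\|^2\le2\sum|a_k|^2$. So the system is admissible. Moreover $P_{k+1}v_k=\ps{v_k}{v_{k+1}}v_{k+1}$. Every partial product of $\frac43\cdot\frac45\cdot\frac87\cdot\frac89\cdots$ is at least $16/15$, and hence
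$$\frac{E_n(N,c)}{\rho^{Nn-1}}\ge\frac{\|T^nv_1\|}{\rho^{Nn-1}}\ge\frac{16}{15}\Big(\frac{\sin(2\pi/N)}{2\pi/N}\Big)^{Nn-1}\ge\frac{16}{15}\Big(1-\frac{7n}N\Big).$$
This is larger than $1.02$ for all $n\le N/200$.
\end{example}

\subsection{Comparison with earlier estimates}
Any rate per sweep obtained by iterating a bound for $\|T-P_M\|$ in terms of $N$ and $c$ is at least $E_1(N,c)\ge\rho^{N-1}$. It is therefore strictly worse than $\rho^N$, for all $N\ge2$ and $0<c<1$, although such a bound may be preferable for small $n$. For $N=3$ and $c=1/2$, the rates given by \eqref{eq:BGM} and \eqref{eq:BS} are about $0.999$ and $0.943$, and $E_1(3,1/2)=1/2$ by \cite{Fe}. The optimal rate is $\rho^3=3^{-3/2}\approx0.192$. In this case $E_1/\rho^2=3/2$, so the constant $2$ in Theorem \ref{thm:main}(i) cannot be replaced by a number smaller than $3/2$.

As $c\to1$ with $N$ fixed, Lemma \ref{lem:Pi}(a) gives
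$$\rho^N=1-2(N-1)\sin^2\Big(\frac\pi N\Big)(1-c)+O((1-c)^2).$$
The coefficient of $1-c$ is $4\cos^2(\pi/(2N))$ times the one in \eqref{eq:Fe}. For small $c$ the gain over the earlier explicit estimates is much larger. If $c=1/(N-1)$ and $N\to\infty$ through even values, the rates in \eqref{eq:BGM} and \eqref{eq:BS} tend to $1$, as does the general explicit upper bound for $E_1$ in \cite{Fe}, whereas $\rho^N\sim(2/\pi)^N$.

\end{document}
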